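# Strict straightening for cartesian 2-fibrations and diagrams of enriched categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriched categories form a 2-category, but its 2-cells are not homotopy invariant and the usual rectification theorems do not apply to it. We prove that it nevertheless presents all homotopy coherent 2-dimensional diagrams. Every small $(\infty,2)$-category $\mathbb B$ has a resolution by a strict 2-category with marked 2-cells, on which strict 2-functors model all coherent $\mathbb B$-diagrams of enriched categories. This applies to diagrams of 2-categories, simplicial categories, dg categories over a field, and $(\infty,n)$-categories. In particular, cartesian 2-fibrations over any 2-category are modelled by lax functors into the strict 2-category $\mathbf{2Cat}$ whose comparison cells are equivalences. Adjunctions, monads and actions of rigid monoidal categories can be rectified with no resolution.

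## 1. Introduction

The Grothendieck construction identifies fibred categories with pseudofunctors into $\mathbf{Cat}$, and every such pseudofunctor is equivalent to a strict functor. The correspondence was extended to 2-categories by Buckley [Bu], and to higher categories by Abellán–Stern [AS] and Nuiten [Nu]. In these extensions the diagrams are weak. Already the diagram attached to a cartesian 2-fibration over a 2-category $\mathcal C$ is weak in three ways:

1. The 2-cells of $\mathcal C$ act by pseudonatural transformations.
2. Composition is preserved up to pseudonatural equivalences, which are associative up to coherent modifications.
3. The maps between diagrams carry data of the same kind.

Bardomiano Martinez, Nickel, Sarazola, Teixeira, Toro Oquendo and Verdugo [B+] ask whether homotopy theory can replace all of this by strict data. They state that strict 2-functors $\mathcal C^{\mathrm{coop}}\to\mathbf{2Cat}$ suffice. This is not correct for every $\mathcal C$; see Example 5.5. We show that their question has a positive answer once the base is resolved, as a case of a general rectification theorem.

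Let $\mathcal V$ be a monoidal model category as in §2.2, and let $\mathbf{Cat}_{\mathcal V}$ be the 2-category of $\mathcal V$-categories, $\mathcal V$-functors and $\mathcal V$-natural transformations. Diagrams of $\mathcal V$-categories indexed by an ordinary category can be rectified [Ci, §7.9]. For 2-dimensional shapes, the standard method [HA, §4.3.3] needs the tensor product to be compatible with the model structure. It is not, for 2-categories [La] or for dg categories [To]. We replace this compatibility by a condition on the indexing 2-category, which we call *flatness* (Definition 3.1), and we show that flat resolutions always exist.

**Theorem A** (Corollary 3.7, Theorems 4.3 and 4.5). *In each case below, the indicated category of strict objects, localized at the levelwise Dwyer–Kan equivalences, is the $\infty$-category of all homotopy coherent diagrams of $\mathcal V$-enriched $\infty$-categories on the given base.*

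1. *For a flat $\mathcal V$-2-category $\mathcal D$: strict diagrams on $\mathcal D$.*
2. *For any $\mathcal V$-2-category $\mathcal C$: lax diagrams on $\mathcal C$ whose comparison maps are homotopy equivalences.*
3. *For any small $(\infty,2)$-category $\mathbb B$: strict 2-functors $\mathcal D\to\mathbf{Cat}_{\mathcal V}$ sending a set $S$ of 2-cells to pointwise homotopy equivalences. Here $(\mathcal D,S)$ is a marked strict 2-category depending only on $\mathbb B$.*

*In all three cases the morphisms are strict transformations.*

Taking $\mathcal V=\mathrm{Cat}$ removes all three layers of weak data listed above.

**Theorem B** (Theorem 5.4). *For every small 2-category $\mathcal C$, the Grothendieck construction induces an equivalence of $(\infty,1)$-categories between*

- *lax functors $\mathcal C^{\mathrm{coop}}\to\mathbf{2Cat}$ whose comparison cells are pointwise equivalences, with strict transformations, and*
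- *cartesian 2-fibrations over $\mathcal C$.*

Such a lax functor consists of 2-functors and strictly 2-natural transformations satisfying equations. Equivalently, it is a strict 2-functor on an explicit resolution of $\mathcal C^{\mathrm{coop}}$. Along the way we obtain the comparison with $(\infty,2)$-categorical fibrations that is expected in [B+] (Proposition 5.3). If $\mathcal V$ models $(\infty,n-1)$-categories, Theorem A and [Nu] likewise give strict models for fibrations in $(\infty,n)$-categories over any $(\infty,2)$-category.

The strict models also recover the non-invertible transformations between maps of diagrams.

**Theorem C** (Theorem 4.6). *The $(\infty,2)$-category of coherent $\mathbb B$-diagrams is the localization of the strict 2-category of diagrams in Theorem A(3) at its weak equivalences. Also, the $(\infty,2)$-category of $\mathcal V$-enriched $\infty$-categories is the localization of $\mathbf{Cat}_{\mathcal V}$ at the Dwyer–Kan equivalences.*

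Many bases are already flat (Example 3.2 and Construction 4.2), which gives the following.

**Corollary D.** *Every adjunction of $\mathcal V$-enriched $\infty$-categories is equivalent to a strict $\mathcal V$-adjunction, and every coherent monad to a strict $\mathcal V$-monad. Every coherent action of a strict monoidal $\mathcal V$-category with duals is equivalent to a strict action.*

For instance, every biadjunction is equivalent to a 2-adjunction.

Earlier strictification results for diagrams of 2-categories either retain pseudonatural transformations by working in $\mathbf{Gray}$ [Gu], or concern bases without 2-cells, such as groups [BGM]. The rectification of a single enriched $\infty$-category is due to Haugseng [Ha], and we use it throughout. Our proof combines Lurie's monadicity method [HA], the Schwede–Shipley filtration [SS], and cofibrant bimodules as used by Toën [To]. The resolution in §4.2 is the classical lax functor classifier; see [Gl] for its higher categorical theory. Proposition 4.4 is a many-object version of a result of Arakawa [Ar]. The proof of Theorem C adapts the Rezk nerve approach to localization [MG]. The new ingredient is flatness, which makes cell attachments in strict diagrams homotopically correct although they are not levelwise cofibrations.

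We do not treat enriched bases that are not presented by a strict $\mathcal V$-2-category, nor model categories $\mathcal V$ with non-cofibrant objects. We prove equivalences of $\infty$-categories, not Quillen equivalences.

## 2. Preliminaries

This section fixes notation, states the results we import, and proves two elementary lemmas.

### 2.1. Notation and terminology

All 2-categories, 2-functors and 2-natural transformations are strict unless stated otherwise, and indexing categories are small. If $\mathcal M$ is a category with weak equivalences, $L\mathcal M$ denotes its localization as an $\infty$-category.

A *cofibration category* is a category with weak equivalences and cofibrations, in the sense dual to [Ci, 7.4.12]. It has an initial object, and its weak equivalences satisfy 2-out-of-3. Maps with cofibrant source factor as a cofibration followed by a weak equivalence. Among cofibrant objects, pushouts of cofibrations exist and are cofibrations, and pushouts of trivial cofibrations are trivial. We use two facts.

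**(F1)** [Ci, §§7.5, 7.7] Suppose that cofibrant objects have small coproducts, which preserve cofibrations and trivial cofibrations. Then $L\mathcal M$ is cocomplete. Let a functor from $\mathcal M$ to a cocomplete $\infty$-category invert weak equivalences and, on cofibrant objects, preserve coproducts and pushouts along cofibrations. Then the induced functor on $L\mathcal M$ preserves colimits.

**(F2)** [Ci, §7.6] Let $\mathcal M$ be a cofibration category, or the dual of one, with saturated weak equivalences. The nerve of the weak equivalences of $\mathcal M^{[n]}$ is equivalent to $\mathrm{Map}([n],L\mathcal M)$. Consequently, if $\mathcal M'$ is the preimage of a replete subcategory $\mathcal X'\subseteq L\mathcal M$, then $L\mathcal M'\simeq\mathcal X'$.

The last statement follows by restricting to path components, since these nerves compute the localization [MG].

### 2.2. Enriched categories

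Throughout, $\mathcal V$ is a combinatorial symmetric monoidal model category in which every object is cofibrant and weak equivalences are closed under filtered colimits. Examples are $\mathrm{Cat}$, simplicial sets with the Kan or Joyal structure, $\Theta_n$-spaces [Re], and chain complexes over a field.

For $K\in\mathcal V$, let $\Sigma K$ have objects $0,1$, with hom-object $K$ from $0$ to $1$. The category $\mathrm{Cat}_{\mathcal V}$ has a left proper combinatorial model structure whose weak equivalences are the Dwyer–Kan equivalences [HTT, A.3.2.4]. Its generating cofibrations are $\emptyset\to\mathbb 1$ and the maps $\Sigma K\to\Sigma L$, for $K\to L$ a generating cofibration of $\mathcal V$. For $\mathcal V=\mathrm{Cat}$ this is Lack's model structure.

Let $\mathcal K$ be the presentably symmetric monoidal $\infty$-category of $L\mathcal V$-enriched $\infty$-categories [GH]. The canonical symmetric monoidal functor
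$$\gamma\colon\mathrm{Cat}_{\mathcal V}\to\mathcal K$$
is the localization at the Dwyer–Kan equivalences [Ha]. It preserves coproducts and filtered colimits, since these preserve weak equivalences. The symmetric monoidal left adjoint $\mathrm{Cat}_\infty\to\mathcal K$ makes $\mathcal K$ into an $(\infty,2)$-category $\mathbb K$. It also lets us regard $(\infty,2)$-categories as $\mathcal K$-enriched.

A *$\mathcal V$-2-category* $\mathcal D$ is a category enriched in $(\mathrm{Cat}_{\mathcal V},\otimes)$. Ordinary 2-categories give examples, by taking free $\mathcal V$-categories on their hom-categories. A *strict diagram* $F$ on $\mathcal D$ consists of $\mathcal V$-categories $Fc$ with associative and unital actions
$$\mathcal D(c,d)\otimes Fc\to Fd,\qquad (h,x)\mapsto h\cdot x.$$
These form a locally presentable category $[\mathcal D,\mathbf{Cat}_{\mathcal V}]$, in which colimits are computed levelwise. Weak equivalences are defined levelwise.

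For a $\mathcal K$-enriched $\infty$-category $\mathbb D$, let $\mathrm{Fun}(\mathbb D,\mathcal K)$ be the $\infty$-category of enriched functors, or *coherent diagrams*. Applying $\gamma$ sends strict diagrams to coherent ones. The following facts are in [Hi1, Hi2, He].

**(F3)** $\mathrm{Fun}(\mathbb D,\mathcal K)$ is presentable. Its evaluation functors preserve limits and colimits and are jointly conservative. Evaluation at $c$ has left adjoint $X\mapsto\mathbb D(c,-)\otimes X$. If $\mathbb D$ is an $(\infty,2)$-category, coherent diagrams are the functors $\mathbb D\to\mathbb K$.

**(F4)** A morphism in an internal hom $[X,Z]$ of $\mathcal K$ is invertible if and only if its components are.

### 2.3. Modules and localizations

An *$A$-module* is a $\mathcal V$-functor $A\to\mathcal V$. An *$(A,A')$-bimodule* is a $\mathcal V$-functor $A^{\mathrm{op}}\otimes A'\to\mathcal V$. Both carry projective model structures. We write $\otimes_A$ for the coend over $A$.

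**Lemma 2.1.** *Let $N$ be an $(A,A')$-bimodule.*

1. *If each $N(h,-)$ is cofibrant, then $-\otimes_AN$ is left Quillen. In particular, for arbitrary $N$, it preserves weak equivalences between cofibrant $A$-modules.*
2. *If $M$ is a cofibrant $A$-module, then $M\otimes_A-$ preserves weak equivalences.*
3. *If $N$ is cofibrant, then each $N(h,-)$ is cofibrant.*

*Proof.* For (1), a generator $A(h,-)\otimes i$ is sent to $N(h,-)\otimes i$. The second assertion is the case $A'=\mathbb 1$, applied objectwise, together with Ken Brown's lemma.

Statement (2) holds for $M=A(h,-)\otimes K$. It passes to cell complexes by the gluing lemma and filtered colimits, and then to retracts.

For (3), evaluation at $h$ preserves colimits. It sends a generator $A(-,h_1)\otimes A'(h_2,-)\otimes i$ to the cofibration $A'(h_2,-)\otimes A(h,h_1)\otimes i$. ∎

A map $A\to A'$ in $\mathcal K$ is a *localization* at a set $S$ of morphisms of $A$ if, for all $Z$, it identifies $\mathrm{Map}(A',Z)$ with the subspace of functors $A\to Z$ inverting $S$. Localizations exist, as pushouts. The functor $\mathrm{Cat}_\infty\to\mathcal K$ preserves them, by adjunction.

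**Lemma 2.2.**

1. *A colimit of localizations at sets $S_i$ is a localization at the union of the images of the $S_i$.*
2. *If $A\to A'$ is a localization at $S$, then $A\otimes X\to A'\otimes X$ is a localization at the morphisms $s\otimes x$, for $s\in S$ and $x$ an object of $X$.*
3. *Let $\ell\colon A\to A'$ have a section $r$. Suppose there is a natural transformation between $\mathrm{id}$ and $r\ell$, in either direction, whose components are inverted by $\ell$. Then $\ell$ is a localization at these components.*

*Proof.* For (1), take limits of the inclusions of mapping spaces. For (2), map into $[X,Z]$ and use (F4).

For (3), let $\lambda$ be the localization at the components, and write $\ell\simeq\bar\ell\lambda$. Then $\bar\ell\lambda r\simeq\mathrm{id}$. By (F4) we have $\lambda r\bar\ell\lambda\simeq\lambda$, so $\lambda r\bar\ell\simeq\mathrm{id}$ by the universal property of $\lambda$. ∎

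## 3. Rectification over flat bases

The goal of this section is to prove Theorem A(1). Strict diagrams are built by attaching cells $\mathcal D(c,-)\otimes i$. These need not be levelwise cofibrations, and the main work is to show that attaching them still gives homotopy pushouts.

### 3.1. Flatness

**Definition 3.1.** A $\mathcal V$-functor $\varphi\colon A\to X$ is *flat* if $X(p,\varphi-)$ is a cofibrant $A$-module for every $p\in X$.

A strict diagram $F$ is *flat* if all its orbit functors $(-)\cdot a\colon\mathcal D(c,d)\to Fd$, for $a\in Fc$, are flat.

A $\mathcal V$-2-category $\mathcal D$ is *flat* if all the diagrams $\mathcal D(b,-)$ are flat. That is, for all 1-cells $u\colon b\to c$ and $f\colon b\to d$, the $\mathcal D(c,d)$-module
$$h\longmapsto\mathcal D(b,d)(f,hu)$$
is cofibrant.

An ordinary 2-category is *flat over* $\mathrm{Set}$ if these functors are coproducts of representables. It is then flat for every $\mathcal V$. Flatness over $\mathrm{Set}$ is closed under finite products. By Lemma 2.1(1), flat functors compose, so it suffices to test 1-cells $u$ in a generating family.

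**Example 3.2.**

1. If $u$ has a right adjoint $u^R$, then $\mathcal D(f,hu)\cong\mathcal D(fu^R,h)$ is representable in $h$. So $\mathcal D$ is flat if every 1-cell has a right adjoint.
2. Each $\theta\in\Theta_2$ is flat over $\mathrm{Set}$. If $u\colon b\to c$ exists and $\theta(c,d)$ is nonempty, composition is an isomorphism $\theta(c,d)\times\theta(b,c)\cong\theta(b,d)$. Writing $f=f'f''$ gives $\theta(f,hu)=\theta(f',h)\times\theta(f'',u)$.
3. The walking adjunction $\mathrm{Adj}$ is flat over $\mathrm{Set}$. The left adjoint is covered by (1). The hom-categories consist of finite ordinals and monotone maps preserving prescribed endpoints, and precomposition with the right adjoint adds a top element [ScS]. A map $f\to h\oplus1$ is determined by the preimage of the top, giving $f=f'\oplus f''$, and a map $f'\to h$. So we again get a coproduct of representables.

### 3.2. Cell attachments

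**Lemma 3.3.** *Let $i\colon K\to L$ be a cofibration in $\mathcal V$, and consider a pushout in $\mathrm{Cat}_{\mathcal V}$*
$$\begin{array}{ccc}A\otimes\Sigma K&\longrightarrow&X\\ \downarrow&&\downarrow\\ A\otimes\Sigma L&\longrightarrow&X'.\end{array}$$
*Let $\varphi,\psi\colon A\to X$ be the restrictions of the top map to $A\otimes\{0\}$ and $A\otimes\{1\}$. Assume that $\varphi$ is flat.*

1. *The square is a homotopy pushout.*
2. *If $\chi\colon A'\to X$ is flat, then $X(p,\chi-)\to X'(p,\chi-)$ is a cofibration of $A'$-modules for every $p$.*

*Proof.* For an $(A,A)$-bimodule $M$, let $\mathrm{Coll}(M)$ be its collage. It consists of two copies of $A$, with $M$ giving the homs from the first to the second. A functor $\mathrm{Coll}(M)\to Z$ is a pair of functors $\varphi,\psi\colon A\to Z$ with a bimodule map $M\to Z(\varphi-,\psi-)$.

Let $H$ be the hom bimodule of $A$, so that $A\otimes\Sigma K=\mathrm{Coll}(H\otimes K)$. Choose a cofibrant replacement $Q\to H$. For $M=Q$ or $M=H$, set
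$$X_M=X\sqcup_{\mathrm{Coll}(M\otimes K)}\mathrm{Coll}(M\otimes L).$$
Thus $X_H=X'$.

Trivial fibrations of $\mathcal V$-categories are trivial fibrations on hom-objects, and $Q\otimes i$ is a cofibration of bimodules. Hence $\mathrm{Coll}(Q\otimes K)\to\mathrm{Coll}(Q\otimes L)$ is a cofibration. It is weakly equivalent to $A\otimes\Sigma K\to A\otimes\Sigma L$. By left properness $X_Q$ is the homotopy pushout, and for (1) we must show that $X_Q\to X_H$ is a weak equivalence.

Define $(X,X)$-bimodules by $W_0(M)=X(-,-)$ and
$$W_n(M)(p,q)=X(p,\varphi-)\otimes_AM\otimes_AW_{n-1}(M)(\psi-,q).$$
Then $W_1(M)$ is the bimodule induced from $M$, and $W_n(M)$ is its $n$-th tensor power over $X$.

The category $X_M$ has the same objects as $X$, so it is a monoid in $(X,X)$-bimodules. By its universal property, it is obtained from the unit monoid by freely extending $W_1(M)\otimes K\to X(-,-)$ along $W_1(M)\otimes i$. The filtration of [SS, proof of Lemma 6.2], whose construction does not use a symmetry, presents it as the colimit of bimodules
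$$X(-,-)=P_0(M)\to P_1(M)\to\cdots.$$
Here
$$P_{n-1}(M)\to P_n(M)\ \text{ is a pushout of }\ W_n(M)\otimes i^{\square n},\tag{3.1}$$
naturally in $M$, where $i^{\square n}$ is the iterated pushout-product.

We claim that $W_n(Q)\to W_n(H)$ is a weak equivalence. Assume this for $n-1$. Fix $q$ and put $N_M=W_{n-1}(M)(\psi-,q)$. For each $h\in A$, consider
$$Q(h,-)\otimes_AN_Q\longrightarrow Q(h,-)\otimes_AN_H\longrightarrow H(h,-)\otimes_AN_H.$$
The first map is a weak equivalence by Lemma 2.1(2) and (3). The second is one by Lemma 2.1(1), since $H(h,-)$ is representable. As $X(p,\varphi-)$ is cofibrant, tensoring with it preserves the composite weak equivalence. This proves the claim.

The gluing lemma in $\mathcal V$ and (3.1) now show that each $P_n(Q)\to P_n(H)$ is a weak equivalence. So is their colimit, which proves (1).

For (2), we have
$$W_n(H)(p,\chi-)=X(p,\varphi-)\otimes_AW_{n-1}(H)(\psi-,\chi-).$$
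By Lemma 2.1(1) and induction on $n$, this is a cofibrant $A'$-module for all $p$. By (3.1), $X(p,\chi-)\to X'(p,\chi-)$ is therefore a countable composite of cofibrations. ∎

The *cells* of $[\mathcal D,\mathbf{Cat}_{\mathcal V}]$ are the maps $\mathcal D(c,-)\otimes j$, for $j$ a generating cofibration of $\mathrm{Cat}_{\mathcal V}$. A *relative cell complex* is a transfinite composite of pushouts of cells. A diagram $F$ is *cellular* if $\emptyset\to F$ is a relative cell complex.

**Proposition 3.4.** *Let $\mathcal D$ be flat.*

1. *Every cellular diagram is flat.*
2. *If $F\to F'$ is a relative cell complex and $F\to G$ is a map of cellular diagrams, their pushout is a levelwise homotopy pushout.*

*Proof.* For (1), we show by transfinite induction that each stage of a cell complex is flat. We show at the same time that each attachment induces cofibrations on the modules $Fd(p,(-)\cdot a)$ already present.

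Attaching $\mathcal D(b,-)\otimes(\emptyset\to\mathbb 1)$ forms the coproduct with $\mathcal D(b,-)$. The old modules are unchanged. The new ones are either initial, or are cofibrant because $\mathcal D$ is flat.

Attaching $\mathcal D(c,-)\otimes\Sigma i$ adds no objects. At level $d$ it is the pushout of Lemma 3.3, with $A=\mathcal D(c,d)$ and $\varphi$ an orbit functor. Lemma 3.3(2) applies.

At a limit stage, any pair $p,a$ occurs at an earlier stage, and its module is the colimit of a chain of cofibrations of cofibrant modules.

For (2), note that attaching one cell to a flat diagram is a levelwise homotopy pushout. This follows from Lemma 3.3(1), or from the homotopy invariance of coproducts. If $F'$ is obtained from $F$ by attaching one cell, apply this to both $F$ and $G$ and cancel homotopy pushouts. The general case follows by transfinite induction, since $\gamma$ preserves filtered colimits. ∎

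### 3.3. The rectification theorem

**Proposition 3.5.** *Let $\mathcal D$ be flat. Then $[\mathcal D,\mathbf{Cat}_{\mathcal V}]$ is a cofibration category, with the relative cell complexes as cofibrations. Its localization $\mathcal Y$ is cocomplete. The evaluation functors $\mathcal Y\to\mathcal K$ preserve colimits, are jointly conservative, and have left adjoints induced by $X\mapsto\mathcal D(c,-)\otimes X$.*

*Proof.* The small object argument factors each map as a relative cell complex followed by a levelwise trivial fibration. By Proposition 3.4(2), trivial cofibrations between cellular diagrams are stable under pushout to cellular diagrams. Coproducts preserve relative cell complexes and weak equivalences. Cocompleteness and preservation of colimits now follow from (F1) and Proposition 3.4(2).

The weak equivalences are the maps inverted by all the functors $\gamma\,\mathrm{ev}_c$, so they are saturated. By (F2), every morphism of $\mathcal Y$ is equivalent to the image of a strict map. This gives conservativity.

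Finally, both functors in the adjunction $\mathcal D(c,-)\otimes-\dashv\mathrm{ev}_c$ preserve weak equivalences, so the adjunction descends to the localizations. ∎

We state the main result as a recognition principle, so that it also applies to fibrations.

**Theorem 3.6.** *Let $\mathcal D$ be flat and let $\mathcal X$ be a cocomplete $\infty$-category. Suppose given jointly conservative, colimit-preserving functors $e_c\colon\mathcal X\to\mathcal K$, for $c\in\mathcal D$, with left adjoints $\ell_c$. Let $\Phi\colon[\mathcal D,\mathbf{Cat}_{\mathcal V}]\to\mathcal X$ be a functor with equivalences $e_c\Phi\simeq\gamma\,\mathrm{ev}_c$. Suppose that the resulting maps*
$$\ell_c(\gamma X)\longrightarrow\Phi(\mathcal D(c,-)\otimes X)$$
*are equivalences. Then $\Phi$ induces an equivalence $L[\mathcal D,\mathbf{Cat}_{\mathcal V}]\simeq\mathcal X$.*

*Proof.* Since the $e_c$ are jointly conservative, $\Phi$ induces $\bar\Phi\colon\mathcal Y\to\mathcal X$ over $\prod_c\mathcal K$. By Proposition 3.5 and the hypotheses, both functors to $\prod_c\mathcal K$ are conservative, colimit-preserving right adjoints. Hence they are monadic, and $\bar\Phi$ preserves colimits. The free object on a family $(X_c)$ is the coproduct of the free objects on the $X_c$. So $\bar\Phi$ preserves free objects, and it is an equivalence by [HA, 4.7.3.16]. ∎

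Let $S$ be a set of 2-cells of $\mathcal D$, that is, of morphisms in its hom-categories. A diagram *inverts $S$* if each $s\cdot x$, for $s\in S$, is a homotopy equivalence. A superscript $S$ denotes the full subcategory of such diagrams.

**Corollary 3.7.** *For flat $\mathcal D$ and any $S$, including $S=\emptyset$, the functor $\gamma$ induces an equivalence*
$$L[\mathcal D,\mathbf{Cat}_{\mathcal V}]^S\simeq\mathrm{Fun}^S(\mathcal D,\mathcal K).$$

*Proof.* For $S=\emptyset$, Theorem 3.6 applies by (F3), since $\gamma$ is monoidal. The general case follows from (F2). ∎

## 4. Flat resolutions

We now show that every base can be replaced by a flat one with marked 2-cells. We first check that such a replacement does not change the coherent diagrams.

### 4.1. Localizing the base

**Lemma 4.1.** *Let $p\colon\mathbb D\to\mathbb E$ be a functor of $\mathcal K$-enriched $\infty$-categories. Suppose that it is the identity on objects and that each $\mathbb D(c,d)\to\mathbb E(c,d)$ is a localization, at a set $S(c,d)$. Then restriction is an equivalence $\mathrm{Fun}(\mathbb E,\mathcal K)\simeq\mathrm{Fun}^S(\mathbb D,\mathcal K)$.*

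*Proof.* By (F3), $p^*$ is conservative, preserves colimits and has a left adjoint $p_!$. Its image inverts $S$. We claim that for every $F$ the unit $Fd\to(p^*p_!F)d$ is a localization at the morphisms $s\cdot x$.

The unit inverts all these morphisms, so it suffices to show that it is a localization at some of them. For a free diagram it is the map $\mathbb D(c,d)\otimes X\to\mathbb E(c,d)\otimes X$, and Lemma 2.2(2) applies. Every diagram is an iterated colimit of free ones, so the claim follows from Lemma 2.2(1).

Thus the unit is invertible on diagrams that invert $S$. The counit is invertible by a triangle identity and the conservativity of $p^*$. ∎

### 4.2. The lax functor classifier

**Construction 4.2.** Let $\mathcal C$ be a $\mathcal V$-2-category. The $\mathcal V$-2-category $\widetilde{\mathcal C}$ has the same objects. Its 1-cells are the composable words $w$ of 1-cells of $\mathcal C$, possibly empty, and they compose by concatenation. Writing $|w|$ for the composite of $w$, set
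$$\widetilde{\mathcal C}\big(w,(g_m,\dots,g_1)\big)=\coprod_{w=w_m\cdots w_1}\ \bigotimes_{j=1}^m\mathcal C(|w_j|,g_j).$$
The coproduct runs over decompositions of $w$ into possibly empty words $w_j$ parallel to $g_j$. Vertical composition is given by pasting in $\mathcal C$.

Evaluating words gives a functor $\pi\colon\widetilde{\mathcal C}\to\mathcal C$. The identity of $|w|$ gives a 2-cell $\kappa_w\colon w\to(|w|)$.

A decomposition indexed by a concatenation $vu$ is a pair of decompositions. Therefore
$$\widetilde{\mathcal C}(w,vu)\cong\coprod_{w=w'w''}\widetilde{\mathcal C}(w',v)\otimes\widetilde{\mathcal C}(w'',u),$$
naturally in $v$. Each summand is a representable module tensored with a cofibrant object. **Hence $\widetilde{\mathcal C}$ is flat.** If $\mathcal C$ is an ordinary 2-category, then $\widetilde{\mathcal C}$ is an ordinary 2-category that is flat over $\mathrm{Set}$.

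A strict diagram on $\widetilde{\mathcal C}$ is the same as a *lax diagram* on $\mathcal C$. This consists of functors $\mathcal C(c,d)\otimes Fc\to Fd$ and $\mathcal V$-natural maps
$$\mu\colon g\cdot(f\cdot x)\to(gf)\cdot x,\qquad\eta\colon x\to1\cdot x,$$
satisfying the associativity and unit equations. We call it *homotopy strong* if the components of $\mu$ and $\eta$ are homotopy equivalences; a similar notion is used in [GKL]. Every $\kappa_w$ is a composite of whiskerings of the nullary and binary ones. So a lax diagram is homotopy strong exactly when it inverts all $\kappa_w$.

**Theorem 4.3.** *For every $\mathcal V$-2-category $\mathcal C$, the localization of the category of homotopy strong lax diagrams is $\mathrm{Fun}(\mathcal C,\mathcal K)$.*

*Proof.* On each hom-category, $\pi$ has the section $r(g)=(g)$, and $\kappa\colon\mathrm{id}\Rightarrow r\pi$ is a natural transformation with $\pi\kappa=\mathrm{id}$. By Lemma 2.2(3), $\pi$ is locally the localization at the $\kappa_w$. Apply Corollary 3.7 and Lemma 4.1. ∎

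*Proof of Corollary D.* Every adjunction in $\mathbb K$ extends to a functor $\mathrm{Adj}\to\mathbb K$ [RV]. A coherent monad is a functor out of the walking monad, which is $\widetilde{\mathcal C}$ for $\mathcal C$ terminal. An action of a strict monoidal $\mathcal V$-category is a diagram on its delooping. These three bases are flat by Example 3.2 and Construction 4.2, so Corollary 3.7 applies with $S=\emptyset$. ∎

### 4.3. Arbitrary $(\infty,2)$-categories

**Proposition 4.4.** *Let $\mathbb B$ be a small category enriched in quasi-categories. There are a strict 2-category $\mathcal C$ and a functor $\mathcal C\to\mathbb B$ which is the identity on objects and a localization on each hom.*

*Proof.* Let $\square$ be the category whose objects are finite sequences $(n_1,\dots,n_k)$, regarded as posets $P=[n_1]\times\dots\times[n_k]$, and whose morphisms are the monotone maps. It is strict monoidal under concatenation.

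For a simplicial set $X$, let $TX$ be the category of pairs $(P,\,NP\to X)$ with $P\in\square$. Concatenation makes $T$ a lax monoidal functor to $\mathrm{Cat}$.

Define $\ell\colon NTX\to X$ as follows. A chain $P_0\to\dots\to P_r$ over $X$ is sent to the composite $\Delta^r\to NP_r\to X$, where the first map sends $j$ to the image of $\max P_j$. This is a monoidal natural transformation. Hence $\mathcal C(c,d)=T\mathbb B(c,d)$ defines a 2-category over $\mathbb B$. It remains to show that $\ell$ is a localization.

For $X=NP$, the functor $\ell$ has the section $x\mapsto(P_{\le x}\subseteq P)$. Corestriction gives a natural transformation from the identity to the composite of $\ell$ and this section, and its components are inverted by $\ell$. So Lemma 2.2(3) applies.

For general $X$, we have in $\mathrm{Cat}_\infty$
$$TX\simeq\operatorname*{colim}_{NP\to X}T(NP),\qquad X\simeq\operatorname*{colim}_{NP\to X}NP.$$
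The first equivalence expresses a category as the colimit of its slices. For the second, write $P\mapsto\mathrm{Hom}(NP,X)$ as a colimit of representables in presheaves of spaces on $\square$. Restrict to $\Delta$, and apply the colimit-preserving functor from simplicial spaces to $\mathrm{Cat}_\infty$. This functor sends a simplicial set to the $\infty$-category it presents [JT]. Lemma 2.2(1) now finishes the proof. ∎

**Theorem 4.5.** *Let $\mathbb B$ be a small $(\infty,2)$-category. There are a 2-category $\mathcal D$, flat over $\mathrm{Set}$, and a set $S$ of its 2-cells such that, for every $\mathcal V$,*
$$L[\mathcal D,\mathbf{Cat}_{\mathcal V}]^S\simeq\mathrm{Fun}(\mathbb B,\mathcal K).$$

*Proof.* Present $\mathbb B$ as a category enriched in quasi-categories and take $\mathcal C$ from Proposition 4.4. Put $\mathcal D=\widetilde{\mathcal C}$, and let $S$ be the set of 2-cells inverted in $\mathbb B$. Both $\mathcal D\to\mathcal C$ and $\mathcal C\to\mathbb B$ are locally localizations, and the first has local sections. So their composite is locally the localization at $S$. Apply Corollary 3.7 and Lemma 4.1. ∎

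### 4.4. The $(\infty,2)$-category of diagrams

Since $\gamma$ is monoidal, it extends to a functor $\mathbf{Cat}_{\mathcal V}\to\mathbb K$ of $(\infty,2)$-categories [He]. For ordinary $\mathcal D$, the functor in Corollary 3.7 is composition with this one.

**Theorem 4.6.** *Let $\mathcal D$ be flat over $\mathrm{Set}$. Let $\mathbf M$ be the 2-category of 2-functors $\mathcal D\to\mathbf{Cat}_{\mathcal V}$ inverting $S$, with 2-natural transformations and modifications. Let $\mathbb M$ be the $(\infty,2)$-category of functors $\mathcal D\to\mathbb K$ inverting $S$. Then $\mathbf M\to\mathbb M$ is the localization at the weak equivalences.*

*Proof.* We work in a larger universe. Let $\mathbf M_k$ be the full sub-2-category of $\mathbf M^{[k]}$ on the chains of weak equivalences. Chains of equivalences in $\mathbb M$ form an $(\infty,2)$-category equivalent to $\mathbb M$. We therefore get a cocone $\mathbf M_\bullet\to\mathbb M$.

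Fix $\theta\in\Theta_2$. The simplicial set $k\mapsto\mathrm{Hom}(\theta,\mathbf M_k)$ is the nerve of the weak equivalences between strict diagrams on $\mathcal D\times\theta$ that invert $S$ in the first variable. The product $\mathcal D\times\theta$ is flat by Example 3.2(2). By Corollary 3.7 and (F2), this nerve is equivalent to $\mathrm{Map}(\theta,\mathbb M)$.

Thus $\mathbb M$ is the colimit, in presheaves of spaces on $\Theta_2$, of the strict cellular nerves of the $\mathbf M_k$. The reflection onto $(\infty,2)$-categories preserves colimits, and it sends the strict nerve of a 2-category to that 2-category [Ca]. Hence $\mathbb M\simeq\operatorname{colim}_k\mathbf M_k$.

Let $W_k$ be the levelwise weak equivalences in $\mathbf M_k$. They become invertible in $\mathbb M$, so Lemma 2.2(1) gives
$$\mathbb M\simeq\operatorname{colim}_k\mathbf M_k[W_k^{-1}].$$
The constant-chain functor $\delta\colon\mathbf M_0\to\mathbf M_k$ is a section of $\mathrm{ev}_0$. There is a 2-natural transformation $\delta\,\mathrm{ev}_0\Rightarrow\mathrm{id}$ whose components lie in $W_k$ and are sent to identities by $\mathrm{ev}_0$. By Lemma 2.2(3), $\delta$ becomes an equivalence after localization. So the simplicial object is constant, with value $\mathbf M[W_0^{-1}]$. ∎

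For $(\mathcal D,S)$ as in Theorem 4.5, Lemma 4.1 applied to each $\mathcal D\times\theta\to\mathbb B\times\theta$ identifies $\mathbb M$ with the $(\infty,2)$-category of functors $\mathbb B\to\mathbb K$. Together with the case where $\mathcal D$ is terminal, this proves Theorem C.

## 5. Equivalence with cartesian 2-fibrations

In this final section $\mathcal V=\mathrm{Cat}$. Then $\mathcal K$ is the full subcategory of $(\infty,2)$-categories whose homs are ordinary categories. It is reflective, and the reflection preserves finite products [GH, MOR].

We use the conventions of [Bu, B+]. Given a 2-functor $P\colon\mathcal P\to\mathcal C$, a 1-cell $y\to z$ is *cartesian* if, for every $x$, it makes $\mathcal P(x,y)$ the bipullback of $\mathcal P(x,z)\to\mathcal C(Px,Pz)\leftarrow\mathcal C(Px,Py)$. The 2-functor $P$ is a *2-fibration* if it has cartesian lifts of 1-cells, is locally a Grothendieck fibration, and its cartesian 2-cells are closed under horizontal composition.

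Let $2\mathrm{Fib}(\mathcal C)$ be the category of 2-fibrations and 2-functors over $\mathcal C$ preserving cartesian cells. Its weak equivalences are the biequivalences. This is the category of cart-marked 2-fibrations of [B+].

### 5.1. The lax Grothendieck construction

**Construction 5.1.** Let $F\colon\mathcal C^{\mathrm{coop}}\to\mathbf{2Cat}$ be a lax functor. Write $f^*$ for its value on a 1-cell $f$, and $\alpha^*\colon g^*\Rightarrow f^*$ for its value on $\alpha\colon f\Rightarrow g$. Its comparison cells are $\mu\colon f^*g^*\Rightarrow(gf)^*$ and $\eta\colon\mathrm{id}\Rightarrow1^*$.

The 2-category $\int_{\mathcal C}F$ has objects $(c,x)$ with $x\in Fc$. Its hom-category from $(c,x)$ to $(d,y)$ is the ordinary Grothendieck construction of
$$\mathcal C(c,d)^{\mathrm{op}}\to\mathrm{Cat},\qquad f\mapsto Fc(x,f^*y).$$
So a 1-cell is a pair $(f,\hat f\colon x\to f^*y)$, and a 2-cell is a pair $(\alpha,\hat\alpha\colon\hat f\Rightarrow\alpha^*_y\hat g)$. The identity of $(c,x)$ is $(1,\eta_x)$. Composition is induced by the functors
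$$Fd(y,g^*z)\times Fc(x,f^*y)\to Fc(x,(gf)^*z),\qquad(\hat g,\hat f)\mapsto\mu_z\circ f^*\hat g\circ\hat f.\tag{5.1}$$

These functors are strictly natural in $f$ and $g$, because $\alpha^*$ is 2-natural and $\mu$ is natural in $f$ and $g$. They are strictly associative and unital, by the 2-naturality of $\mu$ and $\eta$ and the lax functor axioms. For strict $F$ we recover Buckley's construction.

Let $\mathrm{Lax}^{h}(\mathcal C)$ be the category of homotopy strong lax functors $\mathcal C^{\mathrm{coop}}\to\mathbf{2Cat}$ and strict transformations.

**Lemma 5.2.** *The construction defines a functor $\int_{\mathcal C}\colon\mathrm{Lax}^{h}(\mathcal C)\to2\mathrm{Fib}(\mathcal C)$ preserving weak equivalences.*

*Proof.* The projection to $\mathcal C$ is locally a fibration, whose cartesian 2-cells are those with $\hat\alpha$ invertible. These are closed under horizontal composition, because (5.1) is strictly natural.

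Bipullbacks of fibrations along cartesian functors are detected on fibres. So $(g,\hat g)$ is cartesian exactly when $\mu_z\circ f^*\hat g$ is an equivalence for every $f$. As $\mu$ and $\eta$ are pointwise equivalences, this holds exactly when $\hat g$ is an equivalence. Hence $(g,\mathrm{id})$ is a cartesian lift of $g$, and strict transformations induce cartesian 2-functors.

A levelwise biequivalence induces equivalences on the fibres of the hom-categories, and hence on the hom-categories. It induces an essentially surjective 2-functor because the 2-functor $Fc\to\int_{\mathcal C}F$, given by $k\mapsto(1,\eta k)$, preserves equivalences. ∎

### 5.2. Comparison with $(\infty,2)$-categorical fibrations

Let $\mathcal F(\mathcal C)$ be the $\infty$-category of fibrations of $(\infty,2)$-categories over $\mathcal C$ with cartesian lifts of 1-cells and 2-cells, and maps preserving these. They are the $(1,1)$-fibrations of [AGH, AHM]. We use two results.

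**(S1)** [Nu, AS; see AGH, §3.2, for this variance] There is an equivalence between $\mathcal F(\mathcal C)$ and the $\infty$-category of functors from $\mathcal C^{\mathrm{coop}}$ to $(\infty,2)$-categories. It is natural in $\mathcal C$ and identifies fibres with values.

**(S2)** [AHM, the description of free fibrations] The free fibration on $X\to\{c\}\subseteq\mathcal C$ is the product of $X$ with the lax slice over $c$. In this variance the lax slice is $\int_{\mathcal C}\mathcal C^{\mathrm{coop}}(c,-)$.

**Proposition 5.3.** *$L\,2\mathrm{Fib}(\mathcal C)$ is the full subcategory of $\mathcal F(\mathcal C)$ on the fibrations with fibres in $\mathcal K$. It is reflective, and equivalent to $\mathrm{Fun}(\mathcal C^{\mathrm{coop}},\mathcal K)$ compatibly with fibres and base change.*

*Proof.* Every 2-category is fibrant. So the equifibrations over $\mathcal C$, which are the fibrations in Lack's model structure, form a category of fibrant objects with localization $\mathcal K_{/\mathcal C}$. A 2-fibration is an equifibration, since cartesian lifts of equivalences and of invertible 2-cells are again such.

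For an equifibration, the strict and the $\infty$-categorical notions of cartesian cell agree. Moreover, a cartesian lift that exists up to equivalence can be made strict, by lifting the equivalence and the invertible 2-cell that compare it with the given cell. Thus $2\mathrm{Fib}(\mathcal C)$ is the preimage of the replete subcategory $\mathcal F(\mathcal C)\cap\mathcal K_{/\mathcal C}$, and (F2) identifies its localization with this subcategory.

Each hom of a total $(\infty,2)$-category is fibred over an ordinary category, and its fibres are homs in fibres. So the total $(\infty,2)$-category lies in $\mathcal K$ exactly when all its fibres do.

Strict fibres and pullbacks of equifibrations are homotopy pullbacks, so (S1) gives the stated equivalence. The product-preserving reflection onto $\mathcal K$, applied valuewise, gives reflectivity. ∎

### 5.3. The equivalence

**Theorem 5.4.** *For every small 2-category $\mathcal C$, the functor $\int_{\mathcal C}$ induces an equivalence*
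$$L\,\mathrm{Lax}^{h}(\mathcal C)\simeq L\,2\mathrm{Fib}(\mathcal C).$$

*Proof.* Define $\mathcal E$ by $\mathcal E^{\mathrm{coop}}=\widetilde{\mathcal C^{\mathrm{coop}}}$, with evaluation $\pi\colon\mathcal E\to\mathcal C$. Write $\widetilde F$ for the strict 2-functor on $\mathcal E^{\mathrm{coop}}$ corresponding to a lax functor $F$.

First we show that the strict Grothendieck construction gives an equivalence
$$\textstyle\int_{\mathcal E}\colon L[\mathcal E^{\mathrm{coop}},\mathbf{2Cat}]\to L\,2\mathrm{Fib}(\mathcal E).\tag{5.2}$$
By Proposition 5.3 and (F3), the target is cocomplete, and its fibre functors are jointly conservative, colimit-preserving right adjoints. The fibre of $\int_{\mathcal E}G$ at $c$ is $Gc$. We also have
$$\textstyle\int_{\mathcal E}\big(\mathcal E^{\mathrm{coop}}(c,-)\times X\big)=\big(\int_{\mathcal E}\mathcal E^{\mathrm{coop}}(c,-)\big)\times X,$$
which is free on $X$ by (S2). Since $\mathcal E^{\mathrm{coop}}$ is flat, Theorem 3.6 applies.

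Next, let $F$ be homotopy strong. There is a natural 2-functor
$$\textstyle\int_{\mathcal E}\widetilde F\longrightarrow\pi^*\!\int_{\mathcal C}F\tag{5.3}$$
over $\mathcal E$. It is the identity on objects. Over a word $w$, it composes with $\widetilde F(\kappa_w)_y\colon w^*y\to|w|^*y$. It respects composition by (5.1), the 2-naturality of $\widetilde F(\kappa_w)$, and the factorization of $\kappa_{vw}$ through $\kappa_v$, $\kappa_w$ and the binary comparison cell. It is an equivalence on every fibre of every hom-category, and therefore a biequivalence.

By (5.2), (5.3) and (F2), the composite $\pi^*\!\int_{\mathcal C}$ is fully faithful on localizations. By Proposition 5.3 and Lemma 4.1, so is $\pi^*$. Hence $\int_{\mathcal C}$ is fully faithful.

Finally, let $P$ be a 2-fibration over $\mathcal C$. By (5.2) there is a lax functor $F$ with $\pi^*P\simeq\int_{\mathcal E}\widetilde F$. In every hom-category of $\pi^*P$, transport along $\kappa_w$ is an equivalence of fibres, since $\pi\kappa_w$ is an identity. This property is invariant under weak equivalence, because a weak equivalence of 2-fibrations is a biequivalence on each fibre.

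In $\int_{\mathcal E}\widetilde F$, this transport is composition with $\widetilde F(\kappa_w)_y$ on $Fc(x,w^*y)$. It is an equivalence for all $x$, so $\widetilde F(\kappa_w)_y$ is an equivalence. Thus $F$ is homotopy strong, and (5.3) gives $\pi^*P\simeq\pi^*\!\int_{\mathcal C}F$. Since $\pi^*$ is fully faithful, $P\simeq\int_{\mathcal C}F$. ∎

We close by showing that the resolution of the base cannot be omitted.

**Example 5.5.** Let $\mathcal C$ have underlying category free on $f\colon0\to1$ and $a,b\colon1\to2$. Give it a single non-identity 2-cell $\alpha\colon f\Rightarrow f$, with $\alpha^2$, $a\alpha$ and $b\alpha$ all identities. Consider the following property of a 2-category over $\mathcal C$.

> $(\star)$ Given $\phi\colon x\to y$ over $f$ and $\bar a,\bar b\colon y\to z$ over $a,b$, with $\bar a$ cartesian, there is a 2-cell $\bar\alpha\colon\phi\Rightarrow\phi$ over $\alpha$ such that $\bar a\bar\alpha$ and $\bar b\bar\alpha$ are identities.

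*For strict $F$, the 2-category $\int_{\mathcal C}F$ satisfies $(\star)$.* Let $\hat\phi,\hat a,\hat b$ be the second components, so that $\hat a$ is an equivalence. Strictness gives $\alpha^*a^*=\mathrm{id}$, and so $f^*\hat a\circ\alpha^*_y=f^*\hat a$. Hence there is a unique $\hat\alpha\colon\hat\phi\Rightarrow\alpha_y^*\hat\phi$ with $f^*\hat a\cdot\hat\alpha=\mathrm{id}$.

Choose $t\colon a^*z\to b^*z$ and an invertible $\omega\colon t\hat a\Rightarrow\hat b$. The 2-naturality of $\alpha^*$ and the equation $\alpha^*b^*=\mathrm{id}$ give $f^*\omega\cdot\alpha^*_y=f^*\omega$. By interchange,
$$(f^*\hat b\cdot\hat\alpha)\circ(f^*\omega\cdot\hat\phi)=f^*\omega\cdot\hat\phi.$$
So $f^*\hat b\cdot\hat\alpha=\mathrm{id}$, and $\bar\alpha=(\alpha,\hat\alpha)$ is as required.

*Some 2-fibration does not satisfy $(\star)$.* Let $\mathcal P$ have objects $x,y,z$ and the same underlying category as $\mathcal C$, with generators $\phi,\bar a,\bar b$. All its 2-cells are automorphisms. The groups are $\mathbb Z/2$ on $1_x$, $\bar a\phi$ and $\bar b\phi$, the group $(\mathbb Z/2)^2$ on $\phi$, and trivial otherwise. For $r$ an automorphism of $1_x$, define whiskering by
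$$\phi r=(r,0),\qquad\bar a(s,t)=s,\qquad\bar b(s,t)=s+t.$$
Send $(s,t)$ to $\alpha^t$. The projection is locally a fibration of groupoids. The 1-cell $\phi$ is cartesian, since the automorphisms of $1_x$ form the kernel of $(s,t)\mapsto t$. The 1-cells $\bar a$ and $\bar b$ are cartesian, since $(s,t)\mapsto(s,t)$ and $(s,t)\mapsto(s+t,t)$ are bijective. So $\mathcal P$ is a 2-fibration. Property $(\star)$ would require $t=1$, $s=0$ and $s+t=0$, which is impossible.

Property $(\star)$ passes from the target to the source of a biequivalence over $\mathcal C$, and from the source to the target of a trivial fibration. If $\mathcal P$ were weakly equivalent to $\int_{\mathcal C}F$, a cofibrant replacement would give a span $\mathcal P\leftarrow\mathcal Q\to\int_{\mathcal C}F$ consisting of a trivial fibration and a biequivalence. Hence $\mathcal P$ is not equivalent to the Grothendieck construction of any strict 2-functor on $\mathcal C^{\mathrm{coop}}$.

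The argument of [B+, §5] fails for $\mathcal P$ at the local faithfulness of the unit: the automorphisms of $1_x$ are killed when the cartesian cells of $\mathcal P$ are inverted. By Theorem 5.4, $\mathcal P$ is the Grothendieck construction of a homotopy strong lax functor, up to equivalence.
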